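\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\CBN}{\mathit{CBN}}
\newcommand{\HBN}{\mathit{HBN}}
\newcommand{\Kh}{\mathit{Kh}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}
\title{Localization for the Bar-Natan homology of links in $\rp3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Chen's Bar-Natan complex over $\F_2$ from null homologous links to all links in $\rp3$, and identify its filtered homotopy type in terms of the Tate construction on the Bar-Natan complex of the preimage in $S^3$. This gives a spectral sequence, and hence a rank inequality, from the Khovanov homology of any freely $2$-periodic link to that of its quotient. It also places Chen's genus bound in a family of bounds, which is strictly stronger in an example.
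\end{abstract}

\section{Introduction}

Asaeda, Przytycki and Sikora \cite{APS} defined Khovanov homology $\Kh(L)$ for links $L\subset\rp3$ over $\F=\F_2$, and Manolescu and Willis \cite{MW} constructed a Lee deformation and an $s$-invariant away from characteristic $2$. For null homologous links, Chen \cite{Che} constructed a Bar-Natan deformation $\CBN(L)$ over $\F$. He showed that its homology has a basis indexed by twisted orientations, and obtained an invariant $s^{BN}$ which bounds the genus of twisted orientable surfaces. In \cite[Section 5]{Che} he asked for a version for homologically essential links. He also asked how $\CBN(L)$ is related to the equivariant complex of the preimage $\wt L\subset S^3$, and whether a spectral sequence relates $\Kh(\wt L)$ to $\Kh(L)$. We answer these questions.

We say that $L$ has \emph{class $0$} or \emph{class $1$} according to $[L]\in H_1(\rp3;\Z)=\Z/2$. Let $\tau$ be the deck transformation of $S^3$. An orientation of $\wt L$ is \emph{symmetric} if $\tau$ preserves it or reverses it. It is \emph{admissible} if $L$ has class $0$ and $\tau$ reverses it, or if $L$ has class $1$ and $\tau$ preserves it. In class $0$, admissible orientations are Chen's twisted orientations. Gradings are normalized using a symmetric orientation, which always exists.

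In Section \ref{sec:BN} we define $\CBN(L)$ for all links. In class $1$ it splits as $W(L)\otimes V$, where $V$ is two-dimensional with quantum degrees $\pm1$. The \emph{Tate complex} of a complex $(M,d)$ with an involution $\tau$ is
\[T(M)=(M,\ d+1+\tau).\]
It retains the quantum filtration but not the homological grading. We write $M^{(2)}$ for $M$ with all filtration degrees doubled and the homological grading forgotten.

\begin{theorem}\label{thm:main}
For every link $L\subset\rp3$ there is a filtered chain homotopy equivalence
\[
T\big(\CBN(\wt L)\big)\simeq
\begin{cases}
\CBN(L)^{(2)} & \text{if $L$ has class $0$,}\\
W(L)^{(2)}\otimes V & \text{if $L$ has class $1$.}
\end{cases}
\]
The homology of each side has a canonical basis indexed by the admissible orientations of $\wt L$, and matching these bases is an isomorphism of filtered vector spaces.
\end{theorem}

Forgetting the filtration in class $0$ leaves the dimension formula of \cite[Theorem 1.1]{Che}. Passing to the associated graded complex gives a Smith inequality.

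\begin{corollary}\label{cor:smith}
For every link $L\subset\rp3$ there is a spectral sequence from $\Kh(\wt L;\F)\otimes\F[\theta^{\pm1}]$ to $\Kh(L;\F)\otimes\F[\theta^{\pm1}]$, with first differential $\theta(1+\tau_*)$. In particular,
\[\dim\Kh(\wt L;\F)\ \ge\ \dim\Kh(L;\F).\]
If $L$ has class $0$, then $\dim\Kh^{*,2j}(\wt L;\F)\ge\dim\Kh^{*,j}(L;\F)$ for every $j$.
\end{corollary}

Localization theorems were known for symmetries with an axis. For periodic links they are due to Seidel and Smith \cite{SS} in symplectic Khovanov homology, and to Zhang \cite{Zha}, Stoffregen and Zhang \cite{SZ}, and Borodzik, Politarczyk and Silvero \cite{BPS} in the combinatorial theory. Lipshitz and Sarkar \cite{LS} treated strongly invertible knots. For free involutions, Bates and Parikh \cite{BP} recently proved a rank inequality in knot Floer homology. Rushworth \cite{Rus} has defined other Lee and Bar-Natan theories in $\rp3$, which we do not consider.

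The proofs in \cite{SZ,BPS,LS} use the Khovanov homotopy type. That method does not apply directly here: the antipodal map reverses the orientation of the projection sphere, so it exchanges the two ladybug matchings, and we must also keep the filtered deformation. We instead write the equivalence down explicitly, by encoding pairs of labels as elements of $\F_4$. The main point is that this map is filtered, which comes down to a duality between $\Z/3$-valued flows and tensions.

The second theorem strengthens the genus bound of \cite[Theorem 1.2]{Che}. Here $s$ denotes the Rasmussen invariant over $\F$ of a link in $S^3$.

\begin{theorem}\label{thm:genus}
To a link $L\subset\rp3$ with a symmetric orientation of $\wt L$ one can associate integers $s_{i,j}(L)$, for $0\le i<j\le\infty$, with the following properties.
\begin{enumerate}
\item $s_{0,1}(L)=s(\wt L)$.
\item If the orientation is admissible and $i$ is large, then $s_{i,\infty}(L)$ equals $2s^{BN}(L)-1$ in class $0$, and $2s^{BN}(L)$ in class $1$.
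\item Let $\Sigma\subset\rp3\times I$ be a smooth cobordism from $L$ to $L'$, each component of which meets $L$. Suppose its preimage has an orientation which $\tau$ preserves or reverses, and use it to orient $\wt L$ and $\wt L'$. Then
\[s_{i,j}(L')\ \ge\ s_{i,j}(L)+2\chi(\Sigma).\]
\end{enumerate}
In particular, a connected twisted orientable cobordism $\Sigma$ from a null homologous knot $K$ to the unknot satisfies
\[-\chi(\Sigma)\ \ge\ \tfrac12\max_{i,j}\,|s_{i,j}(K)+1|\ \ge\ |s^{BN}(K)|,\]
and there are knots for which the second inequality is strict.
\end{theorem}

The definition of $s_{i,j}$ adapts the Borel construction of Borodzik, Dai, Mallick and Stoffregen \cite{BDMS} for strongly invertible knots, which builds on \cite{LW,San}. The substantial statement is (2), which rests on Theorem \ref{thm:main}. In our example of strictness the gain already comes from $s_{0,1}$. We do not know an example where the other invariants improve on both (1) and (2).

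\textbf{Organization of the paper.} Section \ref{sec:BN} constructs the complex for all links and computes its homology. Section \ref{sec:tate} proves Theorem \ref{thm:main} and Corollary \ref{cor:smith}. Section \ref{sec:genus} proves Theorem \ref{thm:genus}, and Section \ref{sec:further} lists some open questions.

\section{Bar-Natan homology for arbitrary links in $\rp3$}\label{sec:BN}

Filtrations are descending and finite. We write $q(x)$ for the filtration degree of $x$, and $q[x]$ for the largest filtration degree of a cycle homologous to $x$. A \emph{quasi-isomorphism} is a filtered chain map inducing an isomorphism on the homology of the associated graded complexes.

We use the following standard facts, with or without a homological grading. A finite-dimensional filtered complex over a field is a direct sum of pieces $\langle x\rangle$ and $\langle x,dx\rangle$. Those with $q(dx)=q(x)$ are filtered contractible. The multiplicities of the others are determined by the ranks of the maps between the homologies of the filtration levels. Consequently, two complexes which are connected by quasi-isomorphisms after a field extension are filtered homotopy equivalent.

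Let $D$ be a link diagram in $S^2$ or $\rp2$, with set of crossings $X$. Its \emph{edges} are the arcs between crossings and the components without crossings. For $v\subset X$, let $D_v$ be the resolution with the $1$-smoothing exactly at the crossings in $v$, and let $k(v)$ be its number of circles. A \emph{coloring} of $D_v$ is a function $\kappa$ from edges to $\F$ which is constant on each circle of $D_v$. A function on edges is \emph{constant around $c$} if it takes the same value on the four edge ends at the crossing $c$.

\begin{definition}\label{def:C}
The complex $C(D)$ has as basis the pairs $(v,\kappa)$ with $\kappa$ a coloring of $D_v$, in homological degree $|v|$, and
\[d(v,\kappa)=\sum_{\substack{c\notin v\\ \kappa\text{ constant around }c}}(v\cup c,\kappa).\]
Identify $(v,\kappa)$ with the indicator function of $\kappa$. The summand at $v$ is then the space of functions on $\F^{k(v)}$, that is, of polynomials in $k(v)$ variables subject to $x^2=x$. It is filtered by
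\[q(f)=k(v)+|v|-2\deg f.\]
\end{definition}

Let $V=\F[x]/(x^2+x)$, with indicator functions $\delta_0=1+x$ and $\delta_1=x$. The summand at $v$ is $V^{\otimes k(v)}$. A merge acts by multiplication, a split by $\delta_t\mapsto\delta_t\otimes\delta_t$, and a saddle from one circle to one circle by the identity. All three maps are filtered. So in $S^2$ this is Bar-Natan's complex \cite{BN}, and for class $0$ diagrams it is Chen's unadjusted complex, both written in Lee's basis (compare \cite{Lee,BM,TT}). In both cases $\gr C(D)$ is the Khovanov complex.

In class $0$ every circle of $D_v$ is trivial in $\rp2$. In class $1$ exactly one circle is essential. For $v\subset w$, let $\Gamma(v,w)$ be the diagram obtained by smoothing the crossings outside $w\setminus v$ as in $D_v$. A function which colors both $D_v$ and $D_w$ is constant around each crossing in $w\setminus v$, and hence on each connected component of $\Gamma(v,w)$. Two essential loops in $\rp2$ always meet, so in class $1$ the essential circles of $D_v$ and $D_w$ lie in the same component of $\Gamma(v,w)$.

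The next lemma is the splitting of Shumakovitch \cite{Shu} and Wigderson \cite{Wig}.

\begin{lemma}\label{lem:split}
Let $t=t(v,\kappa)$ be the color of a fixed edge $e$, or, in class $1$, the color of the essential circle. The generators with $t=0$ span a subcomplex, denoted $W_e(D)$ or $W(D)$ respectively. Filter it as in Definition \ref{def:C}, using only the other $k(v)-1$ circles. Then $(v,\kappa)\mapsto(v,\kappa+t)\otimes\delta_t$ is a filtered isomorphism from $C(D)$ to $W_e(D)\otimes V$ or $W(D)\otimes V$.
\end{lemma}

\begin{proof}
The differential preserves $t$, by the preceding paragraph, and it commutes with adding a constant to $\kappa$. At each vertex the map is a linear change of variables, so it preserves polynomial degree.
\end{proof}

In $\gr W(D)$, merging a circle into the essential circle sets its variable to $0$, and splitting a circle off the essential one multiplies by the new variable. These are the maps of \cite{APS}; see \cite[Section 2]{MW}. Thus $H(\gr C(D))=H(\gr W(D))\otimes V$ is the Khovanov homology in class $1$ too.

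From now on $D\subset\rp2$ is a diagram of $L$. Its preimage $\wt D\subset S^2$ is a diagram of $\wt L$, on which $\tau$ acts as the antipodal map. Since $\tau$ preserves the orientation of $S^3$, it takes $0$-smoothings to $0$-smoothings. It therefore permutes the basis of $C(\wt D)$, and acts as a filtered involution. Let $\varphi$ be the filtered involution $(v,\kappa)\mapsto(v,\kappa+1)$.

Call a function from edges to $\F$ \emph{alternating} if opposite edges at every crossing have different values. Such a $\kappa$ colors exactly one resolution, and we write $s_\kappa$ for the corresponding generator. Fix a checkerboard shading of $\wt D$. An orientation $o$ of $\wt L$ defines a function $\kappa_o$, equal to $1$ on the edges having a black region on their left. This is a bijection from orientations to alternating functions on $\wt D$, and we put $s_o=s_{\kappa_o}$.

\begin{proposition}\label{prop:homology}
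For a diagram in $S^2$ or $\rp2$, the complex $C$ is the direct sum of the lines $\langle s_\kappa\rangle$ and an acyclic subcomplex spanned by the other generators. The alternating functions on $D$ correspond to the admissible orientations of $\wt L$. Hence $H(C(D))$ has dimension $2^{|L|}$, unless $L$ has class $0$ and has an essential component, in which case it vanishes.
\end{proposition}

\begin{proof}
The unfiltered complex splits as a sum over the functions $\kappa$. The resolutions colored by a given $\kappa$, if there are any, form a cube. Its directions are the crossings around which $\kappa$ is constant, and its edge maps are identities. This summand is acyclic unless the cube is a point, which happens exactly when $\kappa$ is alternating.

Alternating functions on $D$ are the $\tau$-invariant ones on $\wt D$. The antipodal map exchanges left and right. Half of a generic great circle crosses $\wt D$ an even number of times in class $0$ and an odd number in class $1$. So $\tau$ preserves the shading in class $0$ and reverses it in class $1$. Therefore $\kappa_o$ is invariant exactly when $o$ is admissible. Finally, a component of $L$ has two twisted orientations if it is null homologous and none otherwise.
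\end{proof}

A symmetric orientation which is not admissible occurs only in class $0$, and is preserved by $\tau$. The proof shows that in this case $\tau\varphi$ fixes $s_o$.

A symmetric orientation gives the same sign to both lifts of a crossing, so it defines $n_\pm(D)=\frac12n_\pm(\wt D)$. Let $\CBN(L)$ and $W(L)$ be $C(D)$ and $W(D)$ shifted by $-n_-$ in homological degree and by $n_+-2n_-$ in quantum degree. The shifts for $\CBN(\wt L)$ are twice as large.

A cobordism between resolutions acts by summing over the colorings of its components. This satisfies the sphere, torus and four-tube relations, so the local homotopy equivalences of \cite{BN} apply, as in \cite{RY}. Thus the filtered homotopy type of $\CBN(L)$, and its homology $\HBN(L)$, are link invariants in both classes.

\begin{definition}
For an orientation $o$ of $\wt L$, let $s(\wt L)=q[s_o]+1$. If $o$ is admissible and $\kappa$ is the corresponding function on $D$, let $s^{BN}(L)=q[s_\kappa]+1$.
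\end{definition}

By Lemma \ref{lem:split}, each of these numbers is the filtration degree of the corresponding generator of $H(W_e)$, for any edge $e$. For a class $0$ knot, $H(W_e)$ is one-dimensional, so $s^{BN}$ is the average of the two filtration degrees of $\HBN$. This is Chen's definition. Since $W_e$ of a connected sum along $e$ is the tensor product of the complexes of the summands, both invariants are additive under connected sum with a local knot.

\section{The Tate complex of the double cover}\label{sec:tate}

Let $N=C(D)$ in class $0$ and $N=W(D)$ in class $1$. We will compare $T(C(\wt D))$ with $T(N\otimes N)$, where the involution on $N\otimes N$ exchanges the factors. Grading shifts are ignored in this section, since they are doubled on both sides of Theorem \ref{thm:main}.

\subsection{Algebraic reductions}

\begin{lemma}\label{lem:criteria}
Let $M$ and $M'$ be finite-dimensional graded filtered complexes with involutions.
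\begin{enumerate}
\item There is a spectral sequence from $H(M)[\theta^{\pm1}]$ to $H(T(M))[\theta^{\pm1}]$ with first differential $\theta(1+\tau_*)$. So $\dim H(T(M))\le\dim H(M)$.
\item An equivariant quasi-isomorphism $M\to M'$ is also a quasi-isomorphism $T(M)\to T(M')$.
\item Let $f=f_0+f_1+\cdots\colon T(M)\to T(M')$ be a filtered chain map, where $f_k$ raises homological degree by $k$. If $\gr f_0$ induces an isomorphism on homology with respect to $1+\tau$, then $f$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\theta$ degree $1$, and give $M[\theta^{\pm1}]$ the differential $d+\theta(1+\tau)$. In each total degree this is a copy of $T(M)$. Filtering by powers of $\theta$ gives (1). For (2), apply (1) to the associated graded of the mapping cone. For (3), filter $\gr T(M)$ and $\gr T(M')$ by homological degree.
\end{proof}

We will often use that a free $\F[\Z/2]$-module is acyclic with respect to $1+\tau$. The next lemma is a filtered form of a well-known fact about tensor squares; see for example \cite{LT}.

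\begin{lemma}\label{lem:square}
There is a quasi-isomorphism $N^{(2)}\to T(N\otimes N)$ which induces $[x]\mapsto[x\otimes x]$ on homology.
\end{lemma}

\begin{proof}
Decompose $N$ into pieces $N_i$ of dimension $1$ or $2$. The summands $N_i\otimes N_j$ with $i\ne j$ are permuted freely, so they contribute nothing. On a piece $\langle x\rangle$, send $x$ to $x\otimes x$. On a piece $\langle x,y\rangle$ with $y=dx$, send
\[x\mapsto x\otimes x+x\otimes y,\qquad y\mapsto y\otimes y.\]
This is a chain map which doubles filtration degrees. Its image in $T(N_i\otimes N_i)$ has a filtered contractible complement, spanned by $x\otimes y$ and its boundary.

For cycles $x$ and $x'$, the element $x\otimes x'+x'\otimes x$ is the Tate boundary of $x\otimes x'$. Also $dx\otimes dx$ is always the Tate boundary of $x\otimes x+x\otimes dx$. So $[x]\mapsto[x\otimes x]$ is well defined and linear, and it agrees with our map on a basis.
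\end{proof}

Let $\wt X\to X$ be a two-to-one map of finite sets, with deck involution $\tau$, and write $\tilde v$ for the preimage of $v\subset X$. Let $G=(G_A)_{A\subset\wt X}$ be a commutative cube of filtered vector spaces, with an involution taking $G_A$ to $G_{\tau A}$. Let $\Tot G$ be its total complex, and let $\Diag G$ be the total complex of the smaller cube $v\mapsto G_{\tilde v}$.

\begin{lemma}\label{lem:diag}
$T(\Tot G)$ and $T(\Diag G)$ are connected by quasi-isomorphisms which are natural in $G$.
\end{lemma}

\begin{proof}
Define a cube $G^\circ$ by $G^\circ_A=G_{A\cap\tau A}$. The natural map $G^\circ\to G$ is the identity at vertices with $A=\tau A$, and the other vertices are permuted freely. By Lemma \ref{lem:criteria}(3), it is a quasi-isomorphism on Tate complexes.

Define $\beta\colon\Tot G^\circ\to\Diag G$ to be the identity $G^\circ_A\to G_{A\cap\tau A}$ if $A\cup\tau A=\wt X$, and zero otherwise. It is equivariant and filtered, and lowers homological degree by $|X|$. It is a chain map: if $A\cup\tau A$ misses exactly one orbit, the two ways of adding an element of that orbit contribute equally and cancel.

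Filter both complexes by $|v|$, where $\tilde v=A\cap\tau A$. On the piece indexed by $v$, the map $\beta$ is the identity of $G_{\tilde v}$ tensored with one map for each $c\notin v$. That map is the summation from the complex $\F\xrightarrow{(1,1)}\F^2$ to $\F$, which is an isomorphism on homology. So Lemma \ref{lem:criteria}(2) applies.
\end{proof}

Both $C(\wt D)$ and $N\otimes N$ are total complexes of such cubes. Put
\[P=\Diag(N\otimes N).\]
In class $0$, put $Z=\Diag C(\wt D)$. In class $1$, each resolution $\wt D_{\tilde v}$ has a unique $\tau$-invariant circle, and we let $Z\subset\Diag C(\wt D)$ be spanned by the generators coloring it $0$. The proof of Lemma \ref{lem:split} then gives $\Diag C(\wt D)\cong Z\otimes V$, with $\tau$ acting trivially on $V$.

In both classes, if $D_v$ has $m$ trivial circles, then $P_v$ and $Z_v$ are spaces of functions of $2m$ variables, filtered by
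\begin{equation}\label{eq:filt}
q(f)=2m+2|v|-2\deg f.
\end{equation}
It remains to compare $T(P)$ with $T(Z)$.

\subsection{The comparison map}

Extend scalars to $\F_4=\{0,1,\omega,\omega^2\}$, and extend all maps, including $\tau$, linearly. For $u\in\F_4$ write $\bar u=u^2$ and $|u|=u\bar u$. So $|u|=1$ for $u\neq0$, and then $\bar u=u^{-1}$. We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a condition.

A generator of $P_v$ is a pair of colorings $\kappa_1,\kappa_2$ of $D_v$. A generator of $Z_v$ is a coloring $\tilde\kappa$ of $\wt D_{\tilde v}$. We encode them by
\[y(e)=1+\omega\kappa_1(e)+\omega^2\kappa_2(e),\qquad z(\tilde e)=\omega\tilde\kappa(\tilde e)+\omega^2\tilde\kappa(\tau\tilde e).\]
Thus $y$ is an $\F_4$-valued coloring of $D_v$, and $z$ is an $\F_4$-valued coloring of $\wt D_{\tilde v}$ with $z\circ\tau=\bar z$. In class $1$, we have $y=1$ on the essential circle and $z=0$ on its preimage. All such $y$ and $z$ occur. These changes of variables are affine over $\F$, so they preserve polynomial degree.

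The involutions become $y\mapsto\bar y$ and $z\mapsto\bar z$. The differentials are given by the formula in Definition \ref{def:C}. Here we say that $z$ is constant around $c$ if it is constant around one, and hence both, of the lifts of $c$.

At each crossing $c$ of $D$, choose an arrow running from one arc of the $0$-smoothing to the other, and lift these arrows to $S^2$. The two arcs of the $1$-smoothing lie to the left and right of each lifted arrow. Suppose that $y$ colors $D_v$ with $c\notin v$, and that $z$ colors $\wt D_{\tilde w}$ with $c\in w$. When the values involved are nonzero, put
\[\rho_c(y)=\frac{y(\text{head arc})}{y(\text{tail arc})},\qquad \rho_c(z)=\frac{z(\text{left arc})}{z(\text{right arc})}.\]
The second ratio does not depend on the lift of $c$, because $\tau$ both exchanges left and right and inverts the values of $z$.

The function $|z|$ descends to $D$. Call $y$ and $z$ \emph{compatible} if $|z|=1+|y|$ on every edge. Suppose that they are compatible and that $v\subset w$. Then $|z|$ colors both $D_v$ and $D_w$. So on each component of $\Gamma(v,w)$, either $y=0$ and $z$ is nowhere zero, or $z=0$ and $y$ is nowhere zero. For $c\in w\setminus v$ and $\varepsilon=\pm1$, define
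\[
\gamma_c^{\varepsilon}(y,z)=
\begin{cases}
[\rho_c(z)=\omega^{\varepsilon}] & \text{if $y=0$ around $c$,}\\
\rho_c(y)^{\varepsilon} & \text{if $z=0$ around $c$.}
\end{cases}
\]
For $u\in\F_4^\times$, both $[u=\omega]+[u=\omega^{-1}]$ and $u+u^{-1}$ equal $1+[u=1]$. Hence
\begin{align}
\gamma_c^{\varepsilon}(\bar y,\bar z)&=\gamma_c^{-\varepsilon}(y,z),\label{eq:conj}\\
\gamma_c^{+1}+\gamma_c^{-1}&=[y\text{ constant around }c]+[z\text{ constant around }c].\label{eq:sum}
\end{align}

\begin{definition}
Order the crossings of $D$. For $v\subset w$ with $w\setminus v=\{c_1<\dots<c_k\}$, put $\varepsilon_i=(-1)^i$ and
\[\psi_{v,w}(y,z)=\prod_{i=1}^k\gamma_{c_i}^{\varepsilon_i}(y,z)\]
if $y$ and $z$ are compatible. Put $\psi_{v,w}(y,z)=0$ otherwise. Define maps $P\to Z$ by
\[\Psi_k(v,y)=\sum_{\substack{w\supset v\\|w\setminus v|=k}}\ \sum_z\psi_{v,w}(y,z)\,(w,z),\qquad \Psi=\sum_{k\ge0}\Psi_k\tau^k.\]
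\end{definition}

\begin{lemma}\label{lem:chain}
$\Psi$ is a chain map $T(P)\to T(Z)$.
\end{lemma}

\begin{proof}
Set $\Psi_{-1}=0$. We claim that
\begin{equation}\label{eq:hom}
\Psi_k+\tau\Psi_k\tau=d\Psi_{k-1}+\Psi_{k-1}d.
\end{equation}
Compare the coefficients of $(w,z)$ in the images of $(v,y)$. Both vanish unless $y$ and $z$ are compatible. On the right, the terms passing through $(w\setminus c_j,z)$ and $(v\cup c_j,y)$ are present when $z$, respectively $y$, is constant around $c_j$. Deleting $c_j$ reverses the signs attached to the later crossings. By \eqref{eq:sum}, the coefficient on the right is therefore
\[\sum_{j=1}^k\ \prod_{i<j}\gamma_{c_i}^{\varepsilon_i}\cdot\big(\gamma_{c_j}^{+1}+\gamma_{c_j}^{-1}\big)\cdot\prod_{i>j}\gamma_{c_i}^{-\varepsilon_i}.\]
This telescopes to $\prod_i\gamma_{c_i}^{\varepsilon_i}+\prod_i\gamma_{c_i}^{-\varepsilon_i}$, which by \eqref{eq:conj} is the coefficient on the left.

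Multiplying \eqref{eq:hom} on the right by $\tau^{k-1}$ and summing over $k$ gives $\tau\Psi+\Psi\tau=d\Psi+\Psi d$, as required.
\end{proof}

\subsection{The comparison map is filtered}

We need a variant of the classical duality between flows and tensions of planar graphs.

Let $\Gamma$ be a connected diagram in $S^2$ with $k$ crossings, each with an arrow as above. Suppose its all-$0$ and all-$1$ resolutions have $a$ and $b$ circles. The $a$ circles and the arrows are the vertices and edges of a connected directed graph. A function $\varepsilon$ from crossings to $\Z/3$ is a \emph{flow} if $\partial\varepsilon=0$, where
\[(\partial\varepsilon)(C)=\sum_{c\text{ with head on }C}\varepsilon_c-\sum_{c\text{ with tail on }C}\varepsilon_c.\]
A \emph{potential} for $\varepsilon$ is a $\Z/3$-valued function $g$ on the $b$ circles such that $g(\text{left arc})-g(\text{right arc})=\varepsilon_c$ at every crossing $c$.

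\begin{lemma}\label{lem:planar}
We have $a+b\le k+2$ and $a+b\equiv k\pmod 2$. If $a+b=k+2$, then $\varepsilon$ has a potential exactly when it is a flow. In that case it has three, which differ by constants.
\end{lemma}

\begin{proof}
The congruence holds because each saddle in $S^2$ changes the number of circles by one.

Suppose $\varepsilon$ has a potential $g$, viewed as a function on edges. Shade $\Gamma$, and let $\mu_c$ be $1$ or $-1$ according as the two corners cut off by the $0$-smoothing at $c$ are black or white. Travel around a circle $C$ of the all-$0$ resolution with black on the left. The value of $g$ jumps by $-\mu_c\varepsilon_c$ at the head of the arrow $c$, and by $\mu_c\varepsilon_c$ at its tail. The jumps sum to zero, so $\mu\varepsilon$ is a flow.

Consider a simple cycle in the directed graph, ignoring directions. Two consecutive arrows meeting a circle $C$ lie on the same side of $C$, since $C$ separates $S^2$ and the rest of the cycle avoids it. So $\mu$ is constant on every simple cycle. Simple cycles span the flows, so multiplication by $\mu$ preserves the space of flows. Hence $\varepsilon$ is a flow.

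Since $\Gamma$ is connected, potentials are unique up to constants. So the functions with a potential form a space of dimension $b-1$, contained in the space of flows, which has dimension $k-a+1$. The remaining claims follow.
\end{proof}

\begin{proposition}\label{prop:filtered}
Each $\Psi_k$ is filtered.
\end{proposition}

\begin{proof}
Fix $v\subset w$. The function $\psi_{v,w}$ is a product over the components of $\Gamma(v,w)$. So the corresponding block of $\Psi_{|w\setminus v|}$ is a tensor product, and we may treat one component $\Gamma$ at a time.

Suppose $\Gamma$ has $k$ crossings and contains $a$ trivial circles of $D_v$ and $b$ trivial circles of $D_w$. Choose a lift of each of the latter. The factor for $\Gamma$ is a function $\psi(y,z)$ on $\F_4^a\times\F_4^b\cong\F^{2a+2b}$, built from some signs $\varepsilon_c=\pm1$. It acts by
\[f\longmapsto\sum_y\psi(y,\cdot)f(y).\]
Summing over $y$ kills every monomial which does not contain all $2a$ coordinates of $y$. So the image of $f$ has degree at most $\deg\psi+\deg f-2a$. By \eqref{eq:filt}, it suffices to prove that
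\begin{equation}\label{eq:deg}
\deg\psi\le a+b+k.
\end{equation}
This is automatic if $a+b\le k$, because there are only $2a+2b$ variables.

Let $\widehat\Gamma$ be a component of the preimage of $\Gamma$ in $S^2$, and apply Lemma \ref{lem:planar} to it. If $\Gamma$ contains the essential circles, then $\widehat\Gamma$ is the whole preimage and $(2a+1)+(2b+1)\le2k+2$, so we are done. Otherwise all circles are trivial, and $a+b>k$ is possible in only two cases:
\begin{enumerate}
\item[(i)] $\widehat\Gamma\to\Gamma$ is a double cover, and $a+b=k+1$;
\item[(ii)] $\widehat\Gamma\to\Gamma$ is a homeomorphism, and $a+b=k+2$.
\end{enumerate}
In both cases $\widehat\Gamma$ attains equality in Lemma \ref{lem:planar}.

A function on $\F^n$ has degree at most $n-1$ exactly when its values sum to zero. It has degree at most $n-2$ exactly when, in addition, its product with every linear function sums to zero. So \eqref{eq:deg} asks for the first condition in case (i), and for both conditions in case (ii).

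\emph{The total sum.} Write $\sum\psi=S_y+S_z$, where $S_y$ collects the terms with $z=0$ and $y$ nowhere zero, and $S_z$ those with $y=0$ and $z$ nowhere zero. Regard the signs $\varepsilon_c$ as elements of $\Z/3$. The sum of $u^m$ over $u\in\F_4^\times$ is $[m\equiv0\bmod3]$. Therefore
\[S_y=\prod_{C}\ \sum_{y_C\in\F_4^\times}y_C^{(\partial\varepsilon)(C)}=[\partial\varepsilon=0],\]
where $C$ runs over the circles of $D_v$ in $\Gamma$. Each of these lifts homeomorphically, so $\partial\varepsilon=0$ exactly when the pullback $\hat\varepsilon$ is a flow on $\widehat\Gamma$.

To compute $S_z$, write $z=\omega^g$, so that $g\circ\tau=-g$. In case (ii), $z$ is determined by its restriction to $\widehat\Gamma$, which is arbitrary. So $S_z$ is the number of potentials for $\hat\varepsilon$, modulo $2$. In case (i), $S_z$ is the number of potentials satisfying $g\circ\tau=-g$. As $\tau$ exchanges left and right, $g\mapsto-g\circ\tau$ is an involution of the set of all potentials. So the number of its fixed points has the same parity as the number of potentials. In both cases Lemma \ref{lem:planar} gives $S_z=[\partial\varepsilon=0]$. Hence $\sum\psi=0$.

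\emph{Linear functions, in case (ii).} Over $\F_4$, the linear functions are spanned by the coordinates $y_C$, $z_C$ and their conjugates. The terms with $z=0$ contribute nothing to $\sum z_C\psi$. In the other terms, either there is no potential, or $z_C$ takes each nonzero value once. Since $1+\omega+\omega^2=0$, the sum vanishes, and so does $\sum\bar z_C\psi$.

The terms with $y=0$ contribute nothing to $\sum y_C\psi$ or $\sum\bar y_C\psi$. By the computation of $S_y$, the other terms contribute $[\partial\varepsilon=\mp\mathbf 1_C]$, where $\mathbf 1_C$ is the indicator of the vertex $C$. This is zero, because the values of $\partial\varepsilon$ sum to zero in $\Z/3$. This proves \eqref{eq:deg}.
\end{proof}

\begin{proposition}\label{prop:qi}
$\Psi\colon T(P)\to T(Z)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The map $\Psi_0$ is a tensor product over the trivial circles. On one circle it sends $f$ to the function whose value is $f(0)$ at each $z\ne0$, and $\sum_{y\ne0}f(y)$ at $z=0$. On the basis $1,y,\bar y,y\bar y$, of degrees $0,1,1,2$, this is
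\[1\mapsto1,\qquad y\mapsto0,\qquad\bar y\mapsto0,\qquad y\bar y\mapsto z\bar z+1.\]
The tensor products of these elements form a basis of $\gr P_v$ which is permuted by $\tau$. The fixed ones are those with every factor equal to $1$ or $y\bar y$, and they form a basis of $H(\gr P_v,1+\tau)$. The same description holds for $Z_v$, and $\gr\Psi_0$ matches the two bases. Now apply Lemma \ref{lem:criteria}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Over $\F_4$, Lemmas \ref{lem:square} and \ref{lem:diag} and Proposition \ref{prop:qi} give
\[N^{(2)}\simeq T(N\otimes N)\simeq T(P)\simeq T(Z).\]
By Lemma \ref{lem:diag}, $T(C(\wt D))$ is equivalent to $T(Z)$ in class $0$ and to $T(Z)\otimes V$ in class $1$. Filtered homotopy types can be compared after extending scalars, so the first statement follows.

By Proposition \ref{prop:homology} and Lemma \ref{lem:criteria}(1), the homology of $T(C(\wt D))$ is the homology of $1+\tau$ on the span of the $s_o$. So it has as basis the $s_o$ with $o$ admissible. We follow a generator $s_\kappa\in N$ through the equivalences.

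Lemma \ref{lem:square} sends $[s_\kappa]$ to $[s_\kappa\otimes s_\kappa]$. The maps of Lemma \ref{lem:diag} are defined over $\F$. By naturality they respect the decomposition of the unfiltered cubes according to $\tau$-orbits of colorings. An invariant alternating coloring gives a one-dimensional summand of both $\Tot$ and $\Diag$, so these maps match the corresponding classes.

In $P$ we thus obtain the generator $(v,y)$ with $y=1+\kappa$. Since $\kappa$ colors no resolution other than $D_v$,
\[\Psi(v,y)=\sum_{|z|=\kappa}(v,z).\]
The only term with $z=\bar z$ is $z=\kappa$, which is the lift of $s_\kappa$. Each other $(v,z)$ satisfies $d(v,z)=0$, so $(v,z)+(v,\bar z)$ is a Tate boundary. Hence $[s_\kappa]$ corresponds to the class of its lift. In class $1$, tensoring with $\delta_0$ and $\delta_1$ gives the same conclusion for all generators.

So matching the bases is a filtered isomorphism over $\F_4$. It is defined over $\F$, and is therefore a filtered isomorphism over $\F$.
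\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smith}]
The associated graded of $T(\CBN(\wt L))$ is the Tate complex of the Khovanov complex of $\wt L$. By Theorem \ref{thm:main}, its homology is isomorphic to $\Kh(L;\F)$, with quantum degrees doubled in class $0$. Apply Lemma \ref{lem:criteria}(1) in each quantum degree.
\end{proof}

\section{Cobordism maps and the genus bound}\label{sec:genus}

Let $o$ be a symmetric orientation of $\wt L$. Put $\sigma=\tau$ if $o$ is admissible, and $\sigma=\tau\varphi$ otherwise. Then $\sigma$ is a filtered involution of $\CBN(\wt L)$ which fixes the cycle $s_o$. This cycle has homological degree $0$.

\begin{definition}
For $1\le j\le\infty$, let
\[B_j=\big(\CBN(\wt L)\otimes\F[\theta]/(\theta^j),\ d+\theta(1+\sigma)\big),\]
where $\theta$ has homological degree $1$ and quantum degree $0$, and $\theta^\infty=0$. For $0\le i<j$, let
\[s_{i,j}(L)=q[\theta^is_o]+1,\]
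computed in $B_j$.
\end{definition}

The class $[\theta^is_o]$ is nonzero, because $s_o$ spans a $\sigma$-invariant direct summand of the unfiltered complex. Reversing $o$, or reversing the shading, replaces $s_o$ by $\varphi(s_o)$ and does not change $s_{i,j}$. Independence of the diagram follows from the next proposition, applied to the trace of an isotopy and its reverse.

\begin{proposition}\label{prop:cob}
Let $\Sigma$ be as in Theorem \ref{thm:genus}(3), and let $o$ and $o'$ be the induced orientations. There is a $\sigma$-equivariant chain map $F\colon\CBN(\wt L)\to\CBN(\wt L')$, of homological degree $0$ and filtration degree $2\chi(\Sigma)$, such that $F[\theta^is_o]=[\theta^is_{o'}]$ in the homology of every $B_j$.
\end{proposition}

\begin{proof}
After a perturbation, $\Sigma$ misses $\{\mathrm{pt}\}\times I$ and is presented by a movie in $\rp2$; see \cite{MW,RY}. The movie consists of isotopies of $\rp2$, together with Reidemeister moves, births, deaths and saddles supported in discs. Isotopies lift to equivariant isomorphisms of complexes.

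Every other move lifts to two moves in disjoint discs exchanged by $\tau$. In one disc use Bar-Natan's local chain map \cite{BN}, and in the other use its conjugate by $\tau$. The two maps commute, so their composite commutes with $\tau$. They are sums of cobordisms, so they also commute with $\varphi$. Let $F$ be the composite over the whole movie. It has filtration degree $\chi(\wt\Sigma)=2\chi(\Sigma)$, where $\wt\Sigma$ is the preimage of $\Sigma$.

We follow Rasmussen's argument \cite{Ras} to compute $F[s_o]$. A Reidemeister map is a homotopy equivalence which preserves the colors of the edges outside its disc. Those colors determine an alternating function, so the map sends each canonical class to the corresponding one. A birth inserts $\delta_0+\delta_1$. A death sends both $\delta_0$ and $\delta_1$ to $1$. A saddle preserves a generator if its two arcs have the same color, and kills it otherwise. In every case, a canonical class goes to the sum of those given by the orientations of the elementary cobordism that extend it.

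Every component of $\wt\Sigma$ meets $\wt L$, so $o$ extends uniquely over $\wt\Sigma$. Hence $F(s_o)=s_{o'}+\alpha$, where $\alpha$ is a $\sigma$-invariant cycle in the acyclic summand $A$ of Proposition \ref{prop:homology}. This summand is $\sigma$-invariant. The subcomplex $A\otimes\F[\theta]/(\theta^j)$ of $B_j$ is acyclic, as one sees by filtering by powers of $\theta$. So $\theta^i\alpha$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Part (1) holds because $B_1=\CBN(\wt L)$, and part (3) follows from Proposition \ref{prop:cob}.

For (2), let $i$ exceed the top homological degree of $\CBN(\wt L)$. In total degrees $i-1$, $i$ and $i+1$, the complex $B_\infty$ consists of copies of $T(\CBN(\wt L))$. So $s_{i,\infty}(L)-1$ is the filtration degree of $[s_o]$ in the Tate complex. Put $m=s^{BN}(L)$. In class $0$, Theorem \ref{thm:main} shows that this degree is $2(m-1)$. In class $1$, the corresponding class of $W(L)$ has degree $m$ and $\delta_t$ has degree $-1$, so the degree is $2m-1$.

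For the null homologous unknot, the complex upstairs is $V\otimes V$. The function $s_o$ has degree $2$, while the image of $1+\sigma$ consists of polynomials of degree at most $1$. So $s_{i,j}=-1$ for all $i$ and $j$. Applying (3) to $\Sigma$ and to its reverse gives $-2\chi(\Sigma)\ge|s_{i,j}(K)+1|$, and (2) gives the comparison with $s^{BN}(K)$. Strictness is shown in Example \ref{ex}.
\end{proof}

For the essential unknot all $s_{i,j}$ vanish. So a connected orientable cobordism of genus $g$ from a class $1$ knot $K$ to this unknot satisfies $4g\ge|s_{i,j}(K)|$, and in particular $2g\ge|s^{BN}(K)|$.

\begin{example}\label{ex}
Place the positive $2$-braid with two crossings in a disc, and identify antipodal boundary points. This gives a null homologous knot $K_0$ whose preimage is the torus link $T(2,4)$. In the twisted orientation the two strands are antiparallel, so all crossings are negative. The oriented resolution has two circles in $\rp2$, and is a necklace of four circles in $S^2$.

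A positive diagram with $n$ crossings and $r$ circles in its oriented resolution has $s^{BN}=n-r+1$, and mirroring negates $s^{BN}$ \cite[Section 4]{Che}. Therefore $s^{BN}(K_0)=-1$.

Upstairs, the necklace is the only resolution in the top homological degree $0$, and there $q(f)=-2\deg f$. The boundaries are spanned by the colorings in which two adjacent circles agree. So the representatives of $[s_o]$ are the functions equal to $1$ on one alternating coloring and to $0$ on the other. The least degree of such a function is $1$. Hence
\[s_{0,1}(K_0)=-1,\qquad\text{while}\qquad s_{i,\infty}(K_0)=-3\ \text{ for large }i.\]

Now let $K$ be the connected sum of $K_0$ with a local right-handed trefoil. Its preimage is $T(2,4)$ with one such trefoil added to each component. By additivity, $s^{BN}(K)=1$ and $s_{0,1}(K)=3$. For a connected twisted orientable cobordism from $K$ to the unknot, Chen's bound gives $-\chi\ge1$, whereas Theorem \ref{thm:genus} gives $-\chi\ge2$.
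\end{example}

\section{Further directions}\label{sec:further}

\begin{itemize}
\item For a class $0$ link with an ordinary orientation, the relevant involution is $\tau\varphi$. Its Tate complex has the same associated graded complex as that of $\tau$. So Corollary \ref{cor:smith} exhibits it as a second deformation of $\Kh(L;\F)$, and by Theorem \ref{thm:genus} it constrains orientable cobordisms. We have not identified it with a complex built from the diagram in $\rp2$. Our formula for $\Psi$ treats the two colors differently, and does not apply.

\item Can $|s_{i,\infty}(K)-s_{0,1}(K)|$ be arbitrarily large? Is there a knot for which some other $s_{i,j}$ gives a better bound than both $s(\wt K)$ and $s^{BN}(K)$?

\item Theorem \ref{thm:main} forgets the homological grading. It would be interesting to know how the homological degrees in $\Kh(\wt L)$ constrain those in $\Kh(L)$.
\end{itemize}

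\end{document}
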